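# Worst-Case to Expander-Case Reductions with Optimal Conductance, and the 4-Cycle Question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud and Wallheimer asked whether 4-Cycle detection becomes easy on graphs of constant conductance. We show that, for every fixed $\phi<1/2$, a truly subquadratic algorithm on $\phi$-expanders gives one on all graphs. For $\phi>1/2$ the problem takes $O(n^{4/3})$ time. The reduction extends to balanced bicliques and, with a smaller constant conductance, to all even cycles. We also prove that a reduction which only adds gadgets to its input cannot achieve this. Finally, we give reductions with the optimal conductance $1/2-o(1)$ for Clique, Matching, Vertex Cover and almost every subgraph pattern.

## 1. Background and results

Graphs are simple and are given by adjacency lists. The input graph $G$ has $n$ vertices and $m$ edges. A graph $X$ produced by a reduction has $N$ vertices and $M$ edges. Its *conductance* is
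$$\phi(X)=\min_{\emptyset\ne S\subsetneq V(X)} \frac{e(S,\bar S)}{\min(\operatorname{vol}S,\operatorname{vol}\bar S)},$$
where $\operatorname{vol}$ is the sum of degrees. We call $X$ a *$\phi$-expander* if $\phi(X)\ge\phi$.

Let $\lambda(X)$ be the second largest eigenvalue of the normalized adjacency matrix. The easy direction of Cheeger's inequality gives
$$\phi(X)\ge (1-\lambda(X))/2 .$$
Copies of a pattern $H$ need not be induced.

### Best previous results

Abboud and Wallheimer [AW23] introduced worst-case to expander-case reductions. Their *direct* reductions output a single expander, using a gadget with guaranteed conductance $0.01$.

For a fixed pattern of minimum degree at least two, their output has $\tilde O(m)$ vertices. This can lose a factor of two in the exponent of the running time.

For 4-Cycle, the standard bound is $O(n^2)$ [YZ97]. We know of no polynomial improvement; see [PW26] for a recent account. There are two reductions in [AW23]:

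- The direct reduction has constant conductance, but it needs an $N^{4/3-\varepsilon}$ algorithm on expanders to beat $n^2$.
- The reduction by expander decomposition needs only an $N^{2-\varepsilon}$ algorithm, but its conductance is $n^{-\Omega(1)}$.

They ask whether 4-Cycle becomes easy on $\Omega(1)$-expanders while remaining hard at polynomially small conductance. Goldreich [Gol] asks whether simple gadget reductions can be shown to fail in such cases.

The follow-up [AW24] derandomizes the direct reductions and lowers the number of edges to $O(m+n)$, with conductance $\Omega(1)$. Its theorem for general patterns is stated only for $m=\tilde O(n)$. For exponential-time problems, it obtains conductance $\Omega(\varepsilon)$ by adding $\varepsilon n$ vertices.

### New results

**Theorem 1 (main).** The following hold for bounded-error randomized algorithms.

(a) Fix $s\ge2$ and $\eta>0$. Suppose that, for some $\varepsilon>0$, $K_{s,s}$ can be detected in time $O(N^{s-\varepsilon})$ in graphs with $\lambda(X)\le\eta$. Then, for some $\varepsilon'>0$, it can be detected in time $O(n^{s-\varepsilon'})$ in all graphs.

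(b) For every $\ell\ge2$ there is $\phi_\ell>0$, depending only on $\ell$, with the following property. If $C_{2\ell}$ can be detected in time $O(N^{2-\varepsilon})$ in $\phi_\ell$-expanders for some $\varepsilon>0$, then it can be detected in time $O(n^{2-\varepsilon'})$ in all graphs for some $\varepsilon'>0$.

Since $C_4=K_{2,2}$, this answers the question of [AW23], with a sharp constant.

**Corollary 2.** For fixed $0<\phi<1/2$, 4-Cycle has a truly subquadratic randomized algorithm on $\phi$-expanders if and only if it has one on all graphs. For fixed $\phi>1/2$, it can be solved on $\phi$-expanders in time $O(N^{4/3})$.

Our reduction queries many overlapping subgraphs of the input. The next result answers Goldreich's question for reductions that output a single supergraph of the input. It also shows that the vertex blowup of [AW23] is optimal for such reductions, up to logarithmic factors.

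**Theorem 3.** For infinitely many $n$ there is a $C_4$-free graph $G$ with $m=\Theta(n^{3/2})$ such that every $C_4$-free graph $X\supseteq G$ has $N\ge\phi(X)\,m/2$.

We also improve the direct reductions. Call a connected pattern $H$ with at least one edge *non-folding* if no homomorphism $H\to H$ is constant on the neighborhood of a vertex.

An endomorphism is injective on every shortest odd cycle. So $H$ is non-folding whenever each vertex lies on a shortest odd cycle. This includes all odd cycles and all connected graphs in which every vertex lies in a triangle, and hence almost all graphs.

**Theorem 4.** There are deterministic reductions with the following parameters. In (a)–(c) the output is a single graph, built in time near-linear in $m+n$ and its own size.

(a) For Maximum Matching and Clique (all clique sizes at once), and any integer $K\ge2$:
$$N\le K^{O(1)}n,\qquad M\le K^{O(1)}(m+n),\qquad \phi(X)\ge \tfrac12-\tfrac1{\sqrt K}.$$

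(b) For detecting any fixed non-folding pattern, the same bounds hold with an extra factor $O(\log n)$ in $N$ and $M$.

(c) For detecting any fixed pattern of minimum degree at least two, and any fixed $\eta>0$: $N,M=O(m+n)$ and $\phi(X)\ge1/2-\eta$.

(d) Minimum Vertex Cover reduces, in time $2^{o(n)}$, to instances with $n+o(n)$ vertices and conductance at least $1/2-o(1)$.

Taking $K=\lceil\log n\rceil$ in (a) and (b) gives near-linear blowup and conductance $1/2-o(1)$. In particular, (b) removes the loss in the exponent for almost every pattern. The constant $1/2$ cannot be increased unless the output has $O(N)$ edges (Lemma 9).

**Scope.** Theorem 1 preserves the existence of a polynomial speedup, as is usual for fine-grained reductions, but not its size. We do not improve the known results on Dominating Set, Max-Cut or dynamic graphs.

**Method.** We avoid expander decomposition, whose logarithmic loss rules out constant conductance. An entropy increment first finds large, strongly expanding *cores* (Sections 3 and 4). We then sample the edges around each core so that almost all edges at each vertex lead toward the core. This preserves expansion (Sections 2 and 5). Any copy of the pattern missed by all samples has an entire edge cut inside a small exceptional set, and such copies can be found directly (Section 6).

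## 2. The funnel lemma

The following lemma adapts the standard bound on spectral radius in terms of an orientation; see, for example, [Hay06].

**Lemma 5.** Let $X_0\subseteq X$ be graphs without isolated vertices, with $\lambda(X_0)\le\lambda_0$ and $\lambda_0\ge0$. Suppose the edges outside $X_0$ are oriented so that every vertex $v$ has in-degree at most $\eta\deg_X(v)$. Then
$$\lambda(X)\le\lambda_0+2\sqrt\eta.$$

*Proof.* Let $f:V(X)\to\mathbb R$ satisfy $\sum_v\deg_{X_0}(v)f(v)=0$, and put $W=\sum_v\deg_X(v)f(v)^2$. The edges of $X_0$ contribute at most $\lambda_0W$ to the adjacency form $2\sum_{uv\in E(X)}f(u)f(v)$. By Cauchy–Schwarz, the other edges contribute at most
$$2\Big(\sum_u\operatorname{outdeg}(u)f(u)^2\Big)^{1/2}\Big(\sum_v\operatorname{indeg}(v)f(v)^2\Big)^{1/2}\le2\sqrt\eta\,W.$$
These functions $f$ form a subspace of codimension one, so the Courant–Fischer theorem gives the claim. ∎

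We call $X_0$ the *core* of $X$.

## 3. From an eigenvector to an entropy gain

Let $\Gamma$ be a bipartite graph without isolated vertices. Suppose its left side $S$ has at least two vertices, all of degree $d$.

Choose a uniformly random edge $(u,Y)$ with $u\in S$. All expectations, variances and $L^2$ norms refer to this distribution. For $f:S\to\mathbb R$, define
$$(Pf)(v)=\mathbb E[f(u)\mid Y=v].$$
The nonzero normalized eigenvalues of $\Gamma$ are plus and minus the nonzero singular values of $P$. Hence
$$\lambda(\Gamma)^2=\max_{f\text{ nonconstant}}\frac{\operatorname{Var}(Pf)}{\operatorname{Var}f}.\tag{1}$$

For nonempty $A\subseteq S$, let $\operatorname{Ent}(A)$ be the entropy of $Y$ conditioned on $u\in A$, using natural logarithms. It depends only on the edges at $A$.

For a nonempty proper subset $A$, write $\mu=\mu(A)=|A|/|S|$ and $q=P1_A$. The mutual information between $1_A(u)$ and $Y$ is
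$$I(A)=\operatorname{Ent}(S)-\mu\operatorname{Ent}(A)-(1-\mu)\operatorname{Ent}(S\setminus A).\tag{2}$$
Equivalently, $I(A)=h(\mu)-\mathbb E\,h(q)=\mathbb E\,\mathrm{KL}(q\|\mu)$, where $h$ is binary entropy and $\mathrm{KL}$ is binary relative entropy.

A *sweep set* of $f$ is a set of the form $\{f>t\}$ or $\{f<t\}$. The next lemma uses the sweep argument from Cheeger's inequality. It is related to the comparison of maximal correlation with entropy contraction [AG76] and to the converse of the expander mixing lemma [BL06].

**Lemma 6.** There is a function $\kappa:(0,1)\to(0,1)$, with $\kappa(a)\to1$ as $a\to1$, such that the following holds. If $\operatorname{Var}(Pf)\ge a\operatorname{Var}f>0$, then some sweep set $A$ of $f$ satisfies
$$0<\mu\le\tfrac12,\qquad \mathbb E q^2\ge\kappa(a)\mu,\qquad I(A)\ge\kappa(a)h(\mu).\tag{3}$$

*Proof.* We first prove a level-set statement.

$(*)$ *If $g\ge0$ is nonzero and $\|Pg\|^2\ge z\|g\|^2$ with $z\ge0$, then some nonempty set $A=\{g>t\}$ with $t\ge0$ satisfies $\|P1_A\|^2\ge(1-\sqrt{1-z^2})\,\mu(A)$.*

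Given $Y$, let $u,u'$ be independent uniform neighbors of $Y$. Then
$$\mathbb E\,g(u)g(u')=\|Pg\|^2,\qquad \Pr[u\in A,\,u'\notin A]=\mu(A)-\|P1_A\|^2.$$
For $A_t=\{g^2>t\}$ we have $\int_0^\infty\mu(A_t)\,dt=\|g\|^2$. By Cauchy–Schwarz applied to $g(u)-g(u')$ and $g(u)+g(u')$,
$$\int_0^\infty\Pr[u\in A_t,\,u'\notin A_t]\,dt=\tfrac12\mathbb E|g(u)^2-g(u')^2|\le\sqrt{1-z^2}\,\|g\|^2.$$
Comparing the two integrals proves $(*)$.

*A bound for every $a$.* Normalize so that $\mathbb Ef=0$ and $\|f\|=1$. Put $R=18/a$ and write $f=f_0+g_+-g_-$, where $g_\pm=\max(\pm f-R,0)$. At least one of $Pf_0,Pg_+,Pg_-$ has standard deviation at least $\sqrt a/3$.

Suppose it is $Pg$ with $g\in\{g_+,g_-\}$. Then $\|Pg\|^2\ge a/9\ge(a/9)\|g\|^2$. By Chebyshev's inequality, the support of $g$ has measure at most $a^2/324$. So $(*)$ gives a sweep set with $\mu\le a^2/324$ and $\mathbb Eq^2\ge a^2\mu/162$. Therefore $\operatorname{Var}q=\mathbb Eq^2-\mu^2\ge a^2\mu/324$.

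Suppose instead it is $Pf_0$. We have $f_0=-R+\int_{-R}^R1_{\{f>t\}}\,dt$. By the triangle inequality, some $P1_{\{f>t\}}$ has standard deviation at least $\sqrt a/(6R)=a^{3/2}/108$. Let $A$ be the smaller of this set and its complement.

In both cases, $0<\mu\le1/2$ and
$$\mathbb Eq^2\ge\operatorname{Var}q\ge a^3\mu/12000.$$

Taylor's formula, with $x_z=\mu+z(q-\mu)$, gives
$$\mathrm{KL}(q\|\mu)=(q-\mu)^2\int_0^1\frac{1-z}{x_z(1-x_z)}\,dz.$$
Since $x_z(1-x_z)\le\min(1/4,\mu+z)$, the integral is at least
$$\max\{2,\ \ln(1/\mu)-1\}\ge\tfrac23\ln(1/\mu).$$
Also $h(\mu)\le\mu\ln(e/\mu)\le3\mu\ln(1/\mu)$. Thus (3) holds with the constant $a^3/10^5$.

*A bound for $a$ near 1.* Assume $\xi=\sqrt{1-a^2}\le1/4$. Now let $g_+$ and $g_-$ be the positive and negative parts of $f$ minus a median of $f$. Each has support of measure at most $1/2$. The form
$$\mathcal E(g)=\|g\|^2-\|Pg\|^2=\tfrac12\mathbb E(g(u)-g(u'))^2$$
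satisfies
$$\mathcal E(g_+)+\mathcal E(g_-)\le\mathcal E(f)\le(1-a)\operatorname{Var}f\le(1-a)(\|g_+\|^2+\|g_-\|^2).$$
So $(*)$ applies to one of $g_\pm$ with $z=a$. It gives a sweep set with $0<\mu\le1/2$ and $\mathbb Eq^2\ge(1-\xi)\mu$.

It follows that $\mathbb E\min(q,1-q)\le2\,\mathbb Eq(1-q)\le2\xi\mu$. By concavity of $h$,
$$\mathbb E\,h(q)\le h(2\xi\mu)\le2\xi\mu\ln\frac e{2\xi\mu}\le\xi' h(\mu),\qquad \xi'=2\xi\Big(1+2\ln\frac e{2\xi}\Big).$$
Since $\xi'\ge\xi$, (3) holds with the constant $1-\xi'$, which tends to 1 as $a\to1$.

Let $\kappa(a)$ be the larger of the applicable constants. ∎

A set satisfying (3) can be found in near-linear time. Sort $S$ by $f$, and update $\mathbb Eq^2$ and $\mathbb E\,h(q)$ edge by edge along the sweep.

## 4. Finding a large core

Fix $\alpha\in(0,1)$ and $c\ge1$. Consider the following conditions, each required for all disjoint $A,B\subseteq V(G)$:
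$$e(A,B)\le c\,\max(|A|,|B|)\,\min(|A|,|B|)^\alpha,\tag{S1}$$
$$e(A,B)\le c\,(|A||B|^\alpha+|B|).\tag{S2}$$

We treat two settings together.

- **Setting I.** *Sparse* means that (S1) and (S2) both hold. Put $\beta=0$ and fix any $\lambda\in(0,1)$.
- **Setting II.** *Sparse* means that (S1) holds. Put $\beta=1-\alpha$ and fix $\lambda\in(0,1)$, depending only on $\alpha$, with $\kappa(\lambda^3)>\beta$.

In both settings, put $\kappa=\kappa(\lambda^3)$ and fix $\theta$ with $\beta<\theta<\kappa$. For a small constant $\delta>0$, define
$$b=\frac{4+2/\alpha}{\theta-\beta},\qquad b'=\frac{b+3}\alpha,\qquad Q=n^\delta,\qquad d=\lceil n^\alpha/Q\rceil,\qquad\tau=d/Q^{b+1}.$$

**Conventions.** The exponents hidden in $Q^{O(1)}$ never depend on $\delta$. We take $\delta$ sufficiently small in terms of the other constants, and then $n$ sufficiently large. "With high probability" (w.h.p.) means that the failure probability is below any desired fixed power of $1/n$. We describe numerical steps exactly. Inverse-polynomial accuracy suffices, after an arbitrarily small decrease of $\kappa$.

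Suppose we are given a set $S_0\subseteq V(G)$ and, for each $u\in S_0$, exactly $d$ chosen edges from $u$ to $V(G)\setminus S_0$. For $S\subseteq S_0$, let $\Gamma_S$ be the bipartite graph formed by the chosen edges at $S$.

**Lemma 7.** Suppose $|S_0|\ge n/Q^3$. There is an algorithm running in time $n^{1+\alpha}Q^{O(1)}$ that w.h.p. either correctly reports that $G$ is not sparse, or finds $S\subseteq S_0$ with
$$|S|\ge n/Q^b\qquad\text{and}\qquad\lambda(\Gamma_S)\le\lambda.$$

*Proof.* We use the potential
$$\Psi(S)=\ln n-\operatorname{Ent}(S)-\theta\ln(n/|S|).$$
Call a right vertex *light* if its degree in the current graph $\Gamma_S$ is less than $\tau$. Starting from $S=S_0$, repeat the following.

1. **Prune.** While some $u\in S$ has more than $\kappa d/4$ chosen edges to light vertices, delete $u$ from $S$.
2. **Test.** Compute a nonconstant $f$ whose ratio in (1) is, w.h.p., at least $\lambda$ times the maximum. This takes $O(\log n)$ iterations of the randomly started power method [KW92], applied to the positive semidefinite operator $P^*P$ on mean-zero functions. If the ratio is below $\lambda^3$, output $S$.
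3. **Split.** Otherwise, find $A$ as in Lemma 6. Replace $S$ by whichever of $A$ and $S\setminus A$ has the larger potential.

Stop and report "not sparse" if $|S|$ falls below $n/Q^b$, or if the number of splits exceeds $Q^{b'+1}$.

Each round takes $\tilde O(nd)$ time, using counters for the pruning. By (1), an output set satisfies $\lambda(\Gamma_S)\le\lambda$ w.h.p. It remains to show that a sparse graph never triggers the report. Assume from now on that $G$ is sparse.

**Claim A.** *If $|S|\ge n/d$, then*
$$\Psi(S)\le(2/\alpha)\ln Q-(\theta-\beta)\ln(n/|S|).\tag{4}$$

Let $T$ be a set of right vertices, and put $x=|S|/n$ and $y=|T|/n$. We have $\Pr[Y\in T]\le e(S,T)/(d|S|)$.

In Setting I, (S2) bounds this probability by $c(Qy^\alpha+y)$. In Setting II, (S1) bounds it by $cQ(y^\alpha+yx^{\alpha-1})$. In both cases it is at most $2cQ(y/x^\beta)^\alpha$. Indeed, this follows term by term if $y\le x^\beta$, and the bound exceeds 1 otherwise. Thus
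$$\Pr[Y\in T]\le(|T|/L)^\alpha,\qquad L=nx^\beta(2cQ)^{-1/\alpha}.$$

Let $p(v)=\Pr[Y=v]$. At most $Le^{-z}$ vertices have $p(v)\ge e^z/L$. Hence $\Pr[\ln(Lp(Y))\ge z]\le e^{-\alpha z}$. Integrating over $z\ge0$ gives $\operatorname{Ent}(S)\ge\ln L-1/\alpha$. This implies (4) for large $n$.

**Claim B.** *As long as the algorithm has not stopped, all pruning steps together decrease $\Psi$ by at most 1.*

Degrees only decrease. So each right vertex loses fewer than $\tau$ edges while it is light. Each pruning step removes more than $\kappa d/4$ edges at light vertices. The entire run therefore has at most $4n\tau/(\kappa d)$ pruning steps.

By concavity of entropy,
$$\operatorname{Ent}(S)\ge(1-1/|S|)\operatorname{Ent}(S\setminus\{u\})\ge\operatorname{Ent}(S\setminus\{u\})-\frac{\ln n}{|S|}.$$
So one pruning step decreases $\Psi$ by at most $(\ln n+2)/|S|\le(\ln n+2)Q^b/n$. The total decrease is at most $4(\ln n+2)/(\kappa Q)\le1$.

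**Claim C.** *In every split, both parts have size at least $n/Q^{b'}$, and $\Psi$ increases by at least $(\kappa-\theta)Q^{-b'}$.*

The inequality $\mathbb Eq^2\ge\kappa\mu$ says that $q(v)$ has average at least $\kappa$ over the chosen edges $uv$ with $u\in A$. After pruning, at most a $\kappa/4$ fraction of these edges end at light vertices. Edges with $q(v)<\kappa/4$ contribute at most $\kappa/4$ to the average. Since $q\le1$, at least $\kappa d|A|/2$ of the edges end in
$$T=\{v:\ v\text{ is not light and }q(v)\ge\kappa/4\}.$$
Each vertex of $T$ has at least $\kappa\tau/4$ neighbors in $A$. Hence $e(A,T)\ge(\kappa\tau/4)\max(|A|,|T|)$. Now (S1) gives
$$|S\setminus A|\ge|A|\ge\Big(\frac{\kappa\tau}{4c}\Big)^{1/\alpha}\ge n/Q^{b'}.$$
By (2), (3) and $h(\mu)\ge\mu$,
$$\mu\Psi(A)+(1-\mu)\Psi(S\setminus A)-\Psi(S)=I(A)-\theta h(\mu)\ge(\kappa-\theta)Q^{-b'}.$$
This proves Claim C.

*Conclusion.* Initially $\Psi(S_0)\ge-3\ln Q$. Consider any pruning step or split made from a set of size at least $n/Q^b$. The new set has size at least $n/Q^{b'}\ge n/d$. By Claims B and C, its potential is at least $-4\ln Q$. By (4) and the definition of $b$, its size is again at least $n/Q^b$.

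So the size test never triggers. Moreover, (4) gives $\Psi\le(2/\alpha)\ln Q$ throughout. By Claims B and C, the number of splits is $O(Q^{b'}\ln Q)$, which is less than $Q^{b'+1}$. ∎

## 5. Covering small subgraphs by expanders

**Theorem 8.** Work in either setting of Section 4. Fix an integer $k\ge2$ and $\lambda'\in(\lambda,1)$. Let $G$ have maximum degree at most $\Delta=Qn^\alpha$.

There is an algorithm running in time $n^{1+\alpha}Q^{O(1)}$ that w.h.p. either correctly reports that $G$ is not sparse, or outputs an edge set $F$ and $Q^{O(1)}$ subgraphs of $G$ such that:

1. $|F|=O(n^{1+\alpha}/Q)$.
2. Every output subgraph $X$ has $\lambda(X)\le\lambda'$.
3. If $2\le|Z|\le k$ and $(G-F)[Z]$ is connected, then some output subgraph contains all of $G[Z]$, including its edges in $F$.

*Proof.* **Cores.** Let $U$ be the set of vertices of degree at least $4d$. While $|U|\ge n/Q^2$, do the following.

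Form $S_0$ by including each vertex of $U$ independently with probability $1/2$. By Chernoff bounds, w.h.p. $|S_0|\ge n/Q^3$ and every vertex of $S_0$ has at least $d$ neighbors outside $S_0$. Choose $d$ such edges at each vertex of $S_0$ and apply Lemma 7. If it reports "not sparse", report this and stop. Otherwise, remove the returned set from $U$. The graph $G$ itself is unchanged.

This gives at most $Q^b$ disjoint sets $S_1,S_2,\dots$, each with a core $\Gamma_j$ satisfying $\lambda(\Gamma_j)\le\lambda$. Put into $F$ every edge with an endpoint outside $\bigcup_{j\ge1}S_j$. The number of these edges is at most
$$4dn+(n/Q^2)\Delta=O(n^{1+\alpha}/Q).$$

**Layers.** For each $j$, define $B_0=S_j$ and
$$B_{i+1}=B_i\cup\{v:\ v\text{ has at least }\tau\text{ neighbors in }B_i\}\qquad(0\le i<k).$$
Put into $F$ all edges between $B_i$ and $V(G)\setminus B_{i+1}$. There are at most $n\tau$ such edges for each pair $(i,j)$, and so at most $kQ^bn\tau$ in total. This proves property 1.

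Let $Z$ be as in property 3. Any vertex of $Z$ meets an edge outside $F$, so it belongs to some $S_j$. For this $j$, an edge outside $F$ with one endpoint in $B_i$ has its other endpoint in $B_{i+1}$. Hence $Z\subseteq B_k$.

**Sampling.** Fix $j$. The *level* of $v\in B_k$ is the least $i$ with $v\in B_i$. Put
$$\eta=(\lambda'-\lambda)^2/4,\qquad\rho=\frac{\eta\tau}{4\Delta}\ge Q^{-O(1)}.$$

Build a random graph $X$ as follows. Keep all of $\Gamma_j$. Orient every other edge of $G[B_k]$ toward its endpoint of smaller level, breaking ties arbitrarily. If its head has level $i$, keep it independently with probability $\rho^{i+1}$. Discard isolated vertices.

Let $v$ have level $i$. Its expected in-degree is at most $\Delta\rho^{i+1}=\eta\tau\rho^i/4$. If $i=0$, its degree is at least $d\ge\tau$. If $i\ge1$, it has at least $\tau$ edges to $B_{i-1}$, each present independently with probability at least $\rho^i$.

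Since $\tau\rho^k\ge n^\alpha/Q^{O(1)}=n^{\Omega(1)}$, Chernoff bounds give, w.h.p. for all such $v$,
$$\operatorname{indeg}(v)\le\eta\tau\rho^i/2,\qquad\deg_X(v)\ge\tau\rho^i/2.$$
Vertices outside $B_k$ have in-degree zero. Lemma 5 gives $\lambda(X)\le\lambda+2\sqrt\eta=\lambda'$, which is property 2.

For a fixed $Z\subseteq B_k$ with $|Z|\le k$, a sample contains $G[Z]$ with probability at least $p_0=\rho^{(k+1)k^2}$. Output $\lceil Q/p_0\rceil=Q^{O(1)}$ independent samples for each $j$. The probability that some $Z$ as in property 3 is missed is $O(n^ke^{-Q})$. ∎

## 6. Proof of Theorem 1

Use the following parameters.

| Pattern $H$ | $r$ | $\alpha$ | $\gamma$ | Setting |
|---|---|---|---|---|
| $K_{s,s}$ | $s$ | $1-1/s$ | $s$ | I |
| $C_{2\ell}$ | $\ell$ | $1/\ell$ | $2$ | II |

In both cases, $H$ has $2r$ vertices and $\gamma=1+r\alpha>1+\alpha$.

For (a), choose $0<\lambda<\lambda'<\min(\eta,1)$, where $\eta$ is the constant in the statement of Theorem 1. For (b), take $\lambda$ from Setting II, and put $\lambda'=(1+\lambda)/2$ and $\phi_\ell=(1-\lambda')/2$. These depend only on $\ell$.

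**Every $H$-free graph is sparse and has $O(n^{1+\alpha})$ edges.** For $K_{s,s}$, the Kővári–Sós–Turán theorem [KST54] gives this edge bound and
$$e(A,B)\le(s-1)^{1/s}|A||B|^{1-1/s}+(s-1)|B|.$$
This is (S2). Taking $B$ to be the smaller set gives (S1).

For $C_{2\ell}$, the Bondy–Simonovits theorem [BS74] bounds the number of edges on any $t$ vertices by $100\ell\,t^{1+1/\ell}$. Suppose $|A|\ge|B|\ge1$. Divide $A$ into at most $2|A|/|B|$ parts of size at most $|B|$, and apply the bound to each part together with $B$. This gives (S1).

**A local test.** Given a vertex $u$, in time $O(n^{\gamma-1})$ we can either find a copy of $H$ or certify that no copy contains $u$.

For $C_{2\ell}$, this is the main subroutine of Yuster and Zwick [YZ97]. In $O(n)$ time, it either finds a $2\ell$-cycle, not necessarily through $u$, or determines that $u$ lies on none.

For $K_{s,s}$, and hence for $C_4$, argue directly. For each $w\in N(u)$, increment a counter for every $(s-1)$-subset of $N(w)\setminus\{u\}$. Some counter reaches $s$ if and only if $u$ lies in a copy. If we stop when this happens, we make at most $(s-1)n^{s-1}+1$ increments.

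**The reduction.** Steps 1 and 3 extend the corresponding steps of the 4-Cycle reduction in [AW23]. We answer YES as soon as a copy of $H$ is found.

*Step 1: high degrees.* If $m$ exceeds the extremal bound, answer YES. This requires reading only $O(n^{1+\alpha})$ edges.

Otherwise, put $D=Q^{1/r}n^\alpha$. There are $O(n/Q^{1/r})$ vertices of degree greater than $D$. Run the local test on each, in total time $O(n^\gamma/Q^{1/r})$. If no copy is found, delete all edges at these vertices. This destroys no copy of $H$.

*Step 2: expander queries.* Apply Theorem 8 with $k=2r$. If it reports that $G$ is not sparse, answer YES.

Otherwise, run the assumed expander algorithm on every output subgraph, amplified by $O(\log n)$ repetitions. Answer YES if any of them contains $H$. By property 3, this succeeds whenever $G$ has a copy $J$ of $H$ such that $J-F$ is connected.

*Step 3: copies $J$ with $J-F$ disconnected.*

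First suppose $H=K_{s,s}$. If each side of $J$ had a vertex meeting no edge of $F\cap E(J)$, the stars of these two vertices would connect $J-F$. So on one side, every vertex meets such an edge.

List all stars in $G$ that have $s$ leaves and contain an edge of $F$. There are $O(|F|D^{s-1})$ of them. Sort them by leaf set, and look for a leaf set with $s$ distinct centers. Any such leaf set gives a copy of $K_{s,s}$, and $J$ supplies one.

Now suppose $H=C_{2\ell}$. Then $J$ has at least two edges in $F$. Number its edges cyclically so that two of these are $e_\ell$ and $e_{\ell+i}$, with $1\le i\le\ell$. Thus $J$ splits into two paths of length $\ell$, each containing an edge of $F$.

Use color coding [AYZ95]: color the vertices randomly with $0,\dots,2\ell-1$. List the paths that contain an edge of $F$ and have color sequence $(0,1,\dots,\ell)$ or $(\ell,\dots,2\ell-1,0)$. Extending outward from an edge of $F$ does this in time $O(|F|D^{\ell-1})$.

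Sort the paths by their endpoints. Two paths of different types with the same endpoints form a $2\ell$-cycle. The copy $J$ gives such a pair with probability at least $(2\ell)^{-2\ell}$, so $O(\log n)$ colorings suffice.

In both cases, Step 3 takes time
$$\tilde O(n+|F|D^{r-1})=\tilde O(n^\gamma/Q^{1/r}).$$
If no step answers YES, answer NO.

**Running time.** For a constant $C$ independent of $\delta$, the total time is
$$\tilde O\big(n^{\gamma-\delta/r}+n^{1+\alpha+C\delta}+n^{\gamma-\varepsilon+C\delta}\big).$$
For sufficiently small $\delta>0$, all three exponents are less than $\gamma$. ∎

## 7. Limits on conductance and on gadgets

**Lemma 9.** If $\phi(X)\ge1/2+\eta$ with $\eta>0$, then $M\le N/(2\eta^2)$.

*Proof.* Let $S$ be a uniformly random vertex set. The expected size of its cut is $M/2$. Its volume has mean $M$ and variance $\frac14\sum_v\deg(v)^2\le NM/2$. Therefore
$$M/2\ge\phi(X)\,\mathbb E\min(\operatorname{vol}S,\operatorname{vol}\bar S)\ge\phi(X)\big(M-\sqrt{NM/2}\big).$$
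Since $\phi(X)\le1$, this gives $\eta M\le\sqrt{NM/2}$. ∎

*Proof of Corollary 2.* For $\phi<1/2$, apply Theorem 1(a) with $s=2$ and $\eta=1-2\phi$. For $\phi>1/2$, combine Lemma 9 with the $O(M^{4/3})$ algorithm for 4-Cycle [AYZ97]. ∎

*Proof of Theorem 3.* Let $G$ consist of two disjoint copies of the point–line incidence graph of a finite projective plane. It is $C_4$-free and has $m=\Theta(n^{3/2})$ edges.

Let $X\supseteq G$ be $C_4$-free, and let $Z$ be the vertex set of one copy. Any two points of $Z$ have a common neighbor in $Z$, and so do any two lines. Hence a vertex outside $Z$ is adjacent to at most one point and at most one line of $Z$.

Thus $e_X(Z,\bar Z)\le2N$. Both sides of this cut have volume at least $m$, so $\phi(X)\le2N/m$. ∎

## 8. Proof of Theorem 4

The pendant vertices and neighborhood copies below come from [AW23, AW24], and the round-robin allocation comes from [AW24]. The improved conductance comes from Lemma 5, mostly with a complete bipartite core, whose second eigenvalue is 0.

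We use two operations on a current graph with $n'$ vertices and $m'$ edges.

- **Spread($W$).** Add a cyclically ordered set $L$ of $Kn'$ new vertices. For each $w\in W$ in turn, join $w$ to the next $K(\deg w+1)$ vertices of $L$, where the degree is measured before the operation. Orient these edges toward $L$. No parallel edges arise, and each vertex of $L$ receives at most $t=\lceil(2m'+n')/n'\rceil\le n'$ edges.
- **Cap($W$).** Perform Spread($W$). Then add a set $R$ of $K(t+1)$ new vertices and all edges between $L$ and $R$. This biclique is the core.

Each operation multiplies $n'$ by $O(K)$ and $m'+n'$ by $O(K^2)$. Original edges are oriented arbitrarily.

After a vertex is spread, its in-degree is at most a $1/K$ fraction of its degree. After Cap, the same holds on $L\cup R$, even if each vertex of $L$ receives one more incoming edge. When this holds at every vertex, Lemma 5 gives $\lambda(X)\le2/\sqrt K$, and hence $\phi(X)\ge1/2-1/\sqrt K$.

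**(a) Matching.** Perform Cap($V(G)$). Attach a pendant vertex to each vertex of $L$, with its edge oriented toward $L$. Every new edge meets $L$, and the pendant edges match all of $L$. So the matching number increases by exactly $|L|$.

**(a) Clique.** Assume that $G$ has an edge, and delete its isolated vertices. For each vertex $v$, add $K$ *shadows*, each adjacent exactly to the original neighbors of $v$. Orient these edges toward the shadows. Each original vertex $v$ gains $K\deg_G(v)$ outgoing edges, so it satisfies the in-degree condition. Apply Cap to the set of shadows.

The shadows form an independent set, so no vertex of $L\cup R$ lies in a triangle. A clique contains at most one shadow, and this shadow can be replaced by its original. Hence the clique number is unchanged.

**(b) Non-folding patterns.** Let $k=|V(H)|$. Perfect hash families [AYZ95] give, deterministically and in near-linear time, $O(\log n)$ maps $\chi:V(G)\to V(H)$ such that every bijection from a $k$-subset of $V(G)$ to $V(H)$ extends to one of them.

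For each $\chi$, take the spanning subgraph of $G$ consisting of the edges $uv$ with $\chi(u)\chi(v)\in E(H)$. Let $G_1$ be the disjoint union of these subgraphs. Then $G_1$ contains $H$ if and only if $G$ does, and the colors define a homomorphism $G_1\to H$.

Let $W_i^0$ be the set of vertices of color $i$. For each $i$ and $j=1,\dots,k$, perform Spread($W_i^{j-1}$) and call the new set $W_i^j$. Finally, perform Cap($\bigcup_iW_i^k$). There are constantly many operations, and every vertex outside the core is spread after receiving all its incoming edges. The size and conductance bounds follow.

It remains to show that every copy of $H$ in $X$ lies in $G_1$. Give $W_i^j$ depth $j$, and give the two sides of the core depths $k+1$ and $k+2$.

The vertices of positive depth induce a bipartite graph. A non-folding pattern is not bipartite, since a homomorphism onto a single edge is constant on every neighborhood. So every copy of $H$ meets $G_1$. Being connected, it lies at depths less than $k$.

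For each $i\in V(H)$, fix a neighbor $i'$. Map $W_i^j$ to $i$ when $j$ is even, and to $i'$ when $j$ is odd. This is a homomorphism to $H$, so its restriction to the copy is an endomorphism of $H$.

Suppose a deepest vertex of the copy lies in $W_i^j$ with $j>0$. Then all its neighbors in the copy lie in $W_i^{j-1}$ and have the same image. This contradicts the non-folding property.

**(c) Minimum degree at least two.** Let $k=|V(H)|$. Fix a prime $p\equiv1\pmod 4$ such that $K=p+1$ satisfies $2/\sqrt K\le\eta$.

For every sufficiently large prime $p'\equiv1\pmod4$, Lubotzky, Phillips and Sarnak [LPS88] give an explicit $K$-regular Cayley graph with $\Theta(p'^3)$ vertices, girth $\Omega(\log_p p')$, and normalized second eigenvalue at most $2/\sqrt K$. As the core, take such a graph with girth greater than $k$, and with at least $K^{k+2}(2m+n)$ but $O(m+n)$ vertices.

A ball of radius $k$ in the core has at most $K^{k+1}$ vertices. So we can greedily select $K(2m+n)$ core vertices at pairwise distance greater than $k$. Join each $v\in V(G)$ to $K(\deg_G v+1)$ of them, using each selected vertex once. Orient these edges toward the core. Lemma 5 gives $\lambda(X)\le4/\sqrt K$, so $\phi(X)\ge1/2-\eta$.

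In any subgraph on $k$ vertices, the new edges form a forest in which each tree contains at most one vertex of $G$. If a new edge is present, some new vertex therefore has degree one in that subgraph. So every copy of $H$ lies in $G$.

**(d) Vertex Cover.** Use the standard branching rule on a vertex $v$ of degree at least $\sqrt n$: put either $v$ or all of $N(v)$ into the cover. Delete the covered edges, but keep all vertices.

A branch has at most $n$ steps, of which at most $\sqrt n$ are of the second type. So there are at most $(n+1)^{\sqrt n}=2^{o(n)}$ resulting instances, each of maximum degree less than $\sqrt n$.

In each instance, add a set $L$ of $\lceil n^{3/4}\rceil$ vertices, completely joined to $V(G)$. This biclique is the core. Attach a pendant vertex to each vertex of $L$, with its edge oriented toward $L$.

The set $L$ covers all new edges, and the pendant edges require $|L|$ new vertices in any cover. So the vertex cover number increases by exactly $|L|$. Lemma 5 applies with $\eta=n^{-1/4}$ and gives conductance at least $1/2-n^{-1/8}$. ∎
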